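\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CD}{\mathsf{CD}}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\title{Displacement convexity of $m$-relative entropies\\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ohta and Takatsu showed that, on a weighted manifold, the displacement $K$-convexity of the $m$-relative entropy splits into a curvature bound and the $K$-convexity of the weight function. We prove such a splitting on every proper geodesic metric measure space, branching or not, for all $m\in(0,1)\cup(1,\infty)$: the entropy is $K$-convex if and only if its internal part is convex and its potential part is $K$-convex along a common geodesic. The Riemannian form of the equivalence survives on essentially non-branching spaces and on infinitesimally Hilbertian spaces. Examples in normed spaces show that, in general, our condition can be neither weakened to two separate conditions nor strengthened to one on individual trajectories.
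\end{abstract}

\tableofcontents

\section{Introduction}

On a metric measure space $(X,d,\omega)$, lower Ricci curvature bounds are expressed by the \emph{displacement convexity} of entropies, that is, by their convexity along geodesics of the $L^2$-Wasserstein space (\cite{LV}, \cite{St2}, \cite{Vi}). The basic example is the R\'enyi entropy
\[ S(\rho\omega)=\frac{1}{m(m-1)}\int_X\rho^m\,d\omega . \]
As in \cite{OT1}, we call its convexity the \emph{curvature-dimension condition} $\CD(0,N)$, where $N=1/(1-m)$ is negative for $m>1$. Adding a potential energy $V(\mu)=\int_X\Psi\,d\mu$ gives, up to a constant, the \emph{$m$-relative entropy} $H=S+V$.

Ohta and Takatsu \cite[Theorem~4.1]{OT1} proved on weighted Riemannian manifolds that $H$ is $K$-convex if and only if $\Ric_N\ge0$ and $\Hess\Psi\ge K$. Thus neither of $S$ and $V$ can compensate for a lack of convexity of the other, in contrast with the case $m=1$. With $\CD(0,N)$ in place of $\Ric_N\ge0$, the statement makes sense on any metric measure space. Its proof, however, rests on Jacobian estimates and on expansions of the volume of small balls. Moreover, Wasserstein geodesics are far from unique when geodesics of $X$ branch, and different functionals may be convex along different ones.

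This article determines what becomes of the theorem without smoothness. Our main result (Theorem~\ref{th:main}) holds on every proper geodesic space, for every continuous $\Psi$ and every $m\in(0,1)\cup(1,\infty)$. It says that \emph{$H$ is $K$-convex if and only if any two measures are joined by one geodesic along which $S$ is convex and $V$ is $K$-convex}. In particular, the $K$-convexity of $H$ always implies $\CD(0,N)$ and the $K$-convexity of $\Psi$. The converse of this last implication holds if $X$ is essentially non-branching or infinitesimally Hilbertian (Theorem~\ref{th:conv}), but fails in the plane with the maximum norm (Theorem~\ref{th:ex1}). On the other hand, the common geodesic cannot always be chosen so that $\Psi$ is $K$-convex along almost every trajectory (Theorem~\ref{th:ex2}).

To prove the main theorem, we cut an optimal transport into pieces of arbitrarily small mass which stay disjoint however they are rerouted. We then show that the convexity inequality applies to each piece with any total mass up to $1$. As $S$ and $V$ scale differently, this gives the inequality for $\lambda S+V$ for every $\lambda>0$. A separation argument produces the common geodesic.

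Let us describe the earlier work. The unweighted Riemannian case is due to Sturm \cite{St1}. Finsler manifolds are treated in \cite{OT1}, and a wider class of entropies on smooth spaces in \cite{OT2}. For nonsmooth spaces with $N<0$, see \cite{Oh}, \cite{MR}. The nonsmooth results on $S+V$ known to us go in the opposite direction to our splitting: a potential that is convex along \emph{all} geodesics can be added to a convex entropy (cf.\ \cite[I, Proposition~4.14]{St2}), and on locally compact $\mathsf{RCD}$ spaces every continuous convex function is of this kind \cite{St3}. Our proof borrows two ideas. Changing the mass of a transport by adding mass at rest is a device of \cite{OT1}. Level sets of Kantorovich potentials were used to decompose transports in \cite{Ca}, \cite{CM}, under non-branching assumptions. Other debts are indicated where they occur.

Sections~\ref{sc:pre} and \ref{sc:ent} fix the setting. The main theorem is proved in Section~\ref{sc:dc}. Section~\ref{sc:conv} deals with non-branching and Hilbertian spaces, and Section~\ref{sc:ex} with the two examples.

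\section{Preliminaries}\label{sc:pre}

In the whole article, $(X,d)$ is a geodesic metric space which is proper (closed balls are compact), and $\omega$ is a Borel measure of full support, finite on bounded sets. We fix $\Psi\in C(X)$, $K\in\R$ and $m\in(0,1)\cup(1,\infty)$. Geodesics are minimal and have constant speed on $[0,1]$. They form a space $\Gamma$ with the uniform topology, and $\ell(\gamma):=d(\gamma_0,\gamma_1)$.

\subsection{Convex functions}

\begin{definition}[$K$-convexity]
A function $F$ on a metric space, with values in $(-\infty,\infty]$, is \emph{$K$-convex along} a geodesic $\gamma$ if
\begin{equation}\label{eq:K}
F(\gamma_t)\le(1-t)F(\gamma_0)+tF(\gamma_1)-\frac K2(1-t)t\,\ell(\gamma)^2
\end{equation}
for all $t\in(0,1)$. It is \emph{$K$-convex} (on a subset) if any two points (of the subset) are joined by such a geodesic of the ambient space. \emph{Convex} means $0$-convex. We denote by $\Gamma_K\subset\Gamma$ the closed set of geodesics along which $\Psi$ is $K$-convex.
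\end{definition}

\begin{remark}[Bisection]\label{rm:bis}
Suppose that any two points of a subset of a complete space have a midpoint in that subset at which several functions satisfy \eqref{eq:K} with $t=1/2$, each with its own constant. Choosing such midpoints successively defines a geodesic at dyadic times, and hence at all times. By induction the functions satisfy \eqref{eq:K} for dyadic $t$. If they are lower semi-continuous along the geodesic, they satisfy it for all $t$.
\end{remark}

\subsection{Wasserstein geometry}

Let $(\cP^2(X),W_2)$ be the $L^2$-Wasserstein space. We write $\cP_c$ for the compactly supported probability measures, and $\cP_b\subset\cP_c$ for those with bounded density with respect to $\omega$. The total mass of a measure $\mu$ is $|\mu|$.

A \emph{plan} is a finite Borel measure $\Pi$ on $\Gamma$, and $\Pi_t$ is its image under $\gamma\mapsto\gamma_t$. For compactly supported $\mu_0,\mu_1$ of equal mass, $\Opt(\mu_0,\mu_1)$ is the set of plans minimizing $\int\ell^2\,d\Pi$ subject to $\Pi_0=\mu_0$, $\Pi_1=\mu_1$. It is nonempty, convex and weakly compact. For probability measures, the $W_2$-geodesics from $\mu_0$ to $\mu_1$ are exactly the curves $(\Pi_t)$ with $\Pi\in\Opt(\mu_0,\mu_1)$ (\cite[Corollary~7.22]{Vi}). Any part $\Pi'\le\Pi$ of an optimal plan is optimal, and replacing it by another member of $\Opt(\Pi'_0,\Pi'_1)$ keeps $\Pi$ optimal.

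\emph{Potentials} on a compact set $Z$ are Lipschitz functions $\varphi_0,\varphi_1$ on $Z$ with
\begin{equation}\label{eq:pot}
\varphi_0(x)+\varphi_1(y)\le d(x,y)^2/2\qquad(x,y\in Z).
\end{equation}
Their \emph{contact set} $G$ is the compact set of geodesics whose endpoints lie in $Z$ and give equality in \eqref{eq:pot}. By the Kantorovich duality (\cite[Theorem~5.10]{Vi}), every optimal plan with endpoints in $Z$ is concentrated on the contact set of some potentials on $Z$. Conversely, if a plan $\Pi$ is concentrated on $G$, then integrating \eqref{eq:pot} shows that $\Pi$ is optimal and that \emph{every} member of $\Opt(\Pi_0,\Pi_1)$ is concentrated on $G$.

\section{Generalized relative entropies}\label{sc:ent}

\begin{definition}
Put $U(r):=r^m/\{m(m-1)\}$. For a compactly supported finite measure with Lebesgue decomposition $\mu=\rho\omega+\mu^s$, define
\[ S(\mu):=\int_XU(\rho)\,d\omega,\qquad V(\mu):=\int_X\Psi\,d\mu,\qquad H:=S+V, \]
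except that $S(\mu):=\infty$ if $m>1$ and $\mu^s\ne0$.
\end{definition}

To compare with \cite{OT1}, suppose for a moment that there is $\sigma:X\to[0,\infty)$ with
\begin{equation}\label{eq:sigma}
\sigma^{m-1}=1-(m-1)\Psi,\qquad\int_X\sigma^m\,d\omega<\infty,
\end{equation}
and put $\nu=\sigma\omega$. The $m$-relative entropy $H_m(\mu|\nu)$ of \cite{OT1} is defined on all of $\cP^2(X)$. It equals $S(\mu)+V(\mu)$ plus a constant if $\rho^m\in L^1(\omega)$ and $\Psi\in L^1(\mu)$, and it is $\infty$ otherwise. We use \eqref{eq:sigma} only in Corollary~\ref{cr:P2}.

\begin{lemma}\label{lm:S}
\begin{enumerate}[{\rm(i)}]
\item We have $S(a\mu)=a^mS(\mu)$ for $a>0$, and $S(\mu+\mu')\ge S(\mu)+S(\mu')$ with equality if $\mu\perp\mu'$. If $\mu^j$ increases to $\mu$, then $S(\mu^j)\to S(\mu)$.
\item If $\mu\neq0$ and $\rho$ vanishes outside a set $E$ with $0<\omega(E)<\infty$, then
\begin{equation}\label{eq:Jen}
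S(\mu)\ge\frac{|\mu|^m\omega(E)^{1-m}}{m(m-1)}.
\end{equation}
The right-hand side is strictly decreasing in $\omega(E)$.
\item On measures supported in a fixed compact set, $S$ is weakly lower semi-continuous and convex under linear interpolation.
\item Every $\mu\in\cP_c$ is a weak limit of measures $\mu^j\in\cP_b$, supported in the closed $(1/j)$-neighborhood of $\supp\mu$, with $S(\mu^j)\le S(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U$ is convex and monotone with $U(0)=0$, and it is decreasing if $m<1$. This gives (i), and (ii) follows from Jensen's inequality. For (iii), see \cite[Theorem~B.33]{LV}.

For (iv), take finitely many nonzero continuous functions $h_k\ge0$ whose supports meet $\supp\mu$ and have diameter at most $1/j$, such that $\sum h_k\le1$ with equality on $\supp\mu$. Put $r_k:=\int h_k\,d\mu/\int h_k\,d\omega$ and $\mu^j:=\sum r_kh_k\omega$. Then $\mu^j\to\mu$. If $S(\mu)<\infty$, Jensen's inequality gives
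\[ S(\mu^j)\le\sum_kU(r_k)\int h_k\,d\omega\le\sum_k\int h_kU(\rho)\,d\omega=S(\mu). \qedhere\]
\end{proof}

\section{Displacement convexity}\label{sc:dc}

\begin{theorem}\label{th:main}
For any $(X,d,\omega)$, $\Psi$, $K$ and $m$ as in Section~$\ref{sc:pre}$, the following are equivalent.
\begin{enumerate}[{\rm(A)}]
\item Any $\mu_0,\mu_1\in\cP_c$ are joined by a geodesic $(\mu_t)$ which satisfies, for all $t\in(0,1)$, both
\begin{align*}
S(\mu_t)&\le(1-t)S(\mu_0)+tS(\mu_1),\\
V(\mu_t)&\le(1-t)V(\mu_0)+tV(\mu_1)-\frac K2(1-t)tW_2(\mu_0,\mu_1)^2 .
\end{align*}
\item $H$ is $K$-convex on $\cP_b$.
\item $H$ is $K$-convex on $\cP_c$.
\end{enumerate}
Each of them implies
\begin{enumerate}
\item[{\rm(D)}] $S$ is convex on $\cP_c$, and $\Psi$ is $K$-convex on $X$.
\end{enumerate}
\end{theorem}

The implications (A) $\Rightarrow$ (C) $\Rightarrow$ (B) are trivial, and the point is (B) $\Rightarrow$ (A). Call a plan $\Pi$ \emph{regular} if $\Pi_0$ and $\Pi_1$ have compact supports and bounded densities. For such a plan put
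\begin{align*}
D_S(\Pi)&:=S(\Pi_{1/2})-\frac{S(\Pi_0)+S(\Pi_1)}2,\\
D_V(\Pi)&:=\int_\Gamma\Big\{\Psi(\gamma_{1/2})-\frac{\Psi(\gamma_0)+\Psi(\gamma_1)}2+\frac K8\ell(\gamma)^2\Big\}\,d\Pi .
\end{align*}
These are homogeneous in $\Pi$ of degrees $m$ and $1$, respectively.

In the next three lemmas, $\varphi_0,\varphi_1$ are potentials on a compact set $Z$, with contact set $G$. We define the \emph{label} of $\gamma\in G$ by
\[ L(\gamma):=\big(\varphi_0(\gamma_0),\varphi_1(\gamma_1)\big)\in\R^2 . \]
The sum of its two coordinates is $\ell(\gamma)^2/2$. The first lemma is a classical computation.

\begin{lemma}\label{lm:cross}
If $\gamma,\eta\in G$ and $\gamma_{1/2}=\eta_{1/2}$, then $L(\gamma)=L(\eta)$.
\end{lemma}

\begin{proof}
Put $l=\ell(\gamma)$ and $l'=\ell(\eta)$. By \eqref{eq:pot} and the triangle inequality,
\[ \varphi_0(\gamma_0)+\varphi_1(\eta_1)\le\frac{(l+l')^2}8,\qquad
\varphi_0(\eta_0)+\varphi_1(\gamma_1)\le\frac{(l+l')^2}8 . \]
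The left-hand sides add up to $(l^2+l'^2)/2$. Hence $l=l'$, and both left-hand sides equal $l^2/2=\varphi_0(\gamma_0)+\varphi_1(\gamma_1)$.
\end{proof}

\begin{lemma}\label{lm:atom}
Assume {\rm(B)}. If a regular plan $\Pi$ is concentrated on $G\cap\{\ell>0\}$, then $L_\sharp\Pi$ has no atoms.
\end{lemma}

\begin{proof}
Suppose that $(s_0,s_1)$ is an atom, and put $l:=\sqrt{2(s_0+s_1)}>0$. The normalized restriction of $\Pi$ to $\{L=(s_0,s_1)\}$ joins measures $\mu_i\in\cP_b$ concentrated on $A_i:=\{\varphi_i=s_i\}$, $i=0,1$. By \eqref{eq:pot} we have $d(A_0,A_1)\ge l$.

Every plan in $\Opt(\mu_0,\mu_1)$ is thus concentrated on geodesics of length $l$ from $A_0$ to $A_1$, and these satisfy $d(A_0,\gamma_t)=tl$. The sets $\{d(A_0,\cdot)=tl\}$ are disjoint, so all but countably many of them are $\omega$-null. For the corresponding $t$, the geodesic given by (B) has $S(\mu_t)=\infty$ if $m>1$, and $S(\mu_t)=0$ if $m<1$.

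On the other hand, (B) and the continuity of $V(\mu_t)$ give $\limsup_{t\to0}S(\mu_t)\le S(\mu_0)$. This is a contradiction, since $S(\mu_0)$ is finite, and is negative if $m<1$.
\end{proof}

Next we extend (B) to measures of smaller mass. We need a place where the missing mass can stay at rest, even if $X$ is bounded and the transport is long. Truncating the potentials provides one.

\begin{lemma}\label{lm:rest}
Assume {\rm(B)}. Let $\Pi$ be a regular plan concentrated on $G$ with $|\Pi|\le1$. Suppose that, for some $i\in\{0,1\}$ and $c\in\R$, we have $\varphi_i(\gamma_i)\le c$ for $\Pi$-a.e.\ $\gamma$, and that $E:=\{x\in Z\,|\,\varphi_i(x)>c\}$ has positive $\omega$-measure. Then some $\Pi'\in\Opt(\Pi_0,\Pi_1)$ satisfies $D_S(\Pi')+D_V(\Pi')\le0$.
\end{lemma}

\begin{proof}
Reversing time if necessary, let $i=0$. A geodesic $\gamma\in G$ with $\varphi_0(\gamma_0)\le c$ never meets $E$. Indeed, if $\gamma_t\in Z$, then
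\begin{equation}\label{eq:down}
\varphi_0(\gamma_t)\le\frac{(1-t)^2}2\ell(\gamma)^2-\varphi_1(\gamma_1)\le\varphi_0(\gamma_0)\le c .
\end{equation}
Let $\beta$ be the multiple of $\omega|_E$ of mass $1-|\Pi|$, and let $B$ be the plan consisting of constant geodesics with $B_t=\beta$. By (B), there is $\widehat\Pi\in\Opt(\Pi_0+\beta,\Pi_1+\beta)$ with $D_S(\widehat\Pi)+D_V(\widehat\Pi)\le0$.

The functions $\hat\varphi_0:=\min\{\varphi_0,c\}$ and $\hat\varphi_1:=\max\{\varphi_1,-c\}$ are again potentials, because
\[ \hat\varphi_0(x)+\hat\varphi_1(y)\le\max\{\varphi_0(x)+\varphi_1(y),0\}. \]
On $E$ we have $\varphi_1\le-\varphi_0<-c$, so that $\hat\varphi_0=c$ and $\hat\varphi_1=-c$ there. For $\Pi$-a.e.\ $\gamma$ we have $\hat\varphi_0(\gamma_0)=\varphi_0(\gamma_0)$ and $\hat\varphi_1(\gamma_1)\ge\varphi_1(\gamma_1)$. Hence $\Pi+B$ is concentrated on the contact set of $\hat\varphi_0,\hat\varphi_1$, and therefore so is $\widehat\Pi$.

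A geodesic in this contact set which ends in $E$ is constant, since $\ell(\gamma)^2/2=\hat\varphi_0(\gamma_0)-c\le0$. As $\Pi_1(E)=0$ by \eqref{eq:down}, it follows that $\widehat\Pi=\Pi'+B$ with $\Pi'\in\Opt(\Pi_0,\Pi_1)$. The plan $\Pi'$ is concentrated on $G$, so \eqref{eq:down} gives $\Pi'_t\perp\beta$ for all $t$. Thus $D_S(\Pi')=D_S(\widehat\Pi)$ and $D_V(\Pi')=D_V(\widehat\Pi)$.
\end{proof}

\begin{proposition}\label{pr:lam}
Assume {\rm(B)}. For any $\mu_0,\mu_1\in\cP_b$ and $\lambda>0$, some $\Sigma\in\Opt(\mu_0,\mu_1)$ satisfies $\lambda D_S(\Sigma)+D_V(\Sigma)\le0$.
\end{proposition}

\begin{proof}
As $m\ne1$, there is $a>0$ with $a^{m-1}=\lambda$. Take any $\Pi\in\Opt(\mu_0,\mu_1)$, and potentials for it on $Z=\supp\mu_0\cup\supp\mu_1$. Write $\Pi=\Pi^0+\Pi^+$ according as $\ell=0$ or $\ell>0$. We may assume $\Pi^+\ne0$. Let $c_i$ be the $\Pi^+$-essential supremum of $\varphi_i(\gamma_i)$, and put $\theta:=L_\sharp\Pi^+$.

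Consider the dyadic squares
\[ Q=\prod_{i=0,1}\big(c_i-(j_i+1)2^{-n},\,c_i-j_i2^{-n}\big],\qquad n,j_0,j_1\in\{0,1,2,\dots\}. \]
Call $Q$ admissible if it lies in $\{s_0+s_1>0\}$, does not contain $(c_0,c_1)$, and has $\theta(Q)\le1/a$. By Lemma~\ref{lm:atom}, $\theta$-almost every point lies in an admissible square. So the maximal admissible squares $Q_1,Q_2,\dots$ are disjoint and carry $\theta$. Let $\Pi^k$ be the restriction of $\Pi$ to $L^{-1}(Q_k)$.

Since $(c_0,c_1)\notin Q_k$, there are $i$ and $c<c_i$ such that $\varphi_i(\gamma_i)\le c$ for $\Pi^k$-a.e.\ $\gamma$. The set $\{\varphi_i>c\}$ has positive $\mu_i$-measure, hence positive $\omega$-measure. Thus Lemma~\ref{lm:rest} applies to $a\Pi^k$. It gives $\Sigma^k\in\Opt(\Pi^k_0,\Pi^k_1)$ with $a^mD_S(\Sigma^k)+aD_V(\Sigma^k)\le0$, that is,
\[ \lambda D_S(\Sigma^k)+D_V(\Sigma^k)\le0 . \]

The plan $\Sigma^k$ is concentrated on $G$. As $Q_k$ is a product set, the condition $L\in Q_k$ depends only on the two marginals, so $\Sigma^k$ is concentrated on $L^{-1}(Q_k)$. The labels of $\Pi^0$ lie on $\{s_0+s_1=0\}$. By Lemma~\ref{lm:cross}, the measures $\Pi^0_{1/2},\Sigma^1_{1/2},\Sigma^2_{1/2},\dots$ are therefore carried by disjoint $\sigma$-compact sets. Lemma~\ref{lm:S}(i) now shows that $S$ is additive over these plans at time $1/2$, and superadditive at times $0$ and $1$. Since $D_S(\Pi^0)=D_V(\Pi^0)=0$, we get
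\[ (\lambda D_S+D_V)(\Pi^0+\Sigma^1+\dots+\Sigma^n)\le0 . \]
Letting $n\to\infty$ proves the assertion for $\Sigma:=\Pi^0+\sum_k\Sigma^k\in\Opt(\mu_0,\mu_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
(B) $\Rightarrow$ (A): First let $\mu_0,\mu_1\in\cP_b$, and consider
\[ \mathcal C:=\{(p,q)\in\R^2\,|\,D_S(\Pi)\le p,\ D_V(\Pi)\le q\text{ for some }\Pi\in\Opt(\mu_0,\mu_1)\}. \]
This set is nonempty by (B). By Lemma~\ref{lm:S} and the compactness and convexity of $\Opt(\mu_0,\mu_1)$, it is closed, convex and bounded below in both coordinates.

Suppose $(0,0)\notin\mathcal C$. Then $\alpha p+\beta q\ge1$ on $\mathcal C$ for some real $\alpha,\beta$. These are nonnegative, as $\mathcal C$ is stable under increasing $p$ and $q$. For small $\ve>0$ we then have $(\alpha+\ve)p+(\beta+\ve)q>0$ on $\mathcal C$. This contradicts Proposition~\ref{pr:lam} with $\lambda=(\alpha+\ve)/(\beta+\ve)$. Hence $\mu_0,\mu_1$ have a midpoint satisfying both inequalities of (A) at $t=1/2$.

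For $\mu_0,\mu_1\in\cP_c$, we approximate them as in Lemma~\ref{lm:S}(iv). The midpoints just found are supported in a fixed compact set, so a subsequence converges to a midpoint of $\mu_0,\mu_1$. Both inequalities pass to the limit by Lemma~\ref{lm:S}(iii). Bisection (Remark~\ref{rm:bis}) yields (A).

(A) $\Rightarrow$ (D): Only the assertion on $\Psi$ needs a proof. Apply (A) to $\delta_x,\delta_y$. The measure $\mu_{1/2}$ is carried by midpoints of $x$ and $y$, so one of these satisfies \eqref{eq:K} for $\Psi$ at $t=1/2$. We conclude by bisection.
\end{proof}

\begin{corollary}\label{cr:P2}
Under \eqref{eq:sigma}, conditions {\rm(A)--(C)} are also equivalent to the $K$-convexity of $H_m(\cdot|\nu)$ on the whole of $\cP^2(X)$.
\end{corollary}

\begin{proof}
This convexity clearly implies (C). Assume (A), and let $\mu_0,\mu_1\in\cP^2(X)$ have finite entropy. Their normalized restrictions $\mu_i^j$ to increasing balls converge to $\mu_i$ in $W_2$, and the values of $S$ and $V$ converge as well. The plans given by (A) are tight because $X$ is proper, and a subsequence converges to an optimal plan (\cite[Theorem~5.20]{Vi}). So $\mu^j_t\to\mu_t$ weakly for a geodesic $(\mu_t)$, and $S(\mu^j_t)$ and $V(\mu^j_t)$ are bounded above. It remains to check that $S$ and $V$ are lower semi-continuous along this sequence.

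If $m>1$, the densities $\rho^j_t$ are bounded in $L^m(\omega)$ and so converge weakly there. This suffices, since $\sigma^{m-1}\in L^{m/(m-1)}(\omega)$. If $m<1$, then $V$ is lower semi-continuous because $\Psi$ is bounded below. Moreover, H\"older's inequality
\[ \int_E(\rho^j_t)^m\,d\omega\le\Big(\int_X\sigma^{m-1}\,d\mu^j_t\Big)^m\Big(\int_E\sigma^m\,d\omega\Big)^{1-m} \]
shows that the complement $E$ of a large ball contributes uniformly little to $S$. We conclude by applying Lemma~\ref{lm:S}(iii) to $h\mu^j_t$ for cut-off functions $h$.
\end{proof}

\begin{remark}
(1) By (A), if $S+V$ is $K$-convex, then so is $\lambda S+V$ for every $\lambda\ge0$, along the same geodesics. Taking $\Psi=0$, we also see that $S$ is convex as soon as it is $K$-convex for some $K<0$.

(2) The exclusion of $m=1$ is necessary. For $\omega=e^{x^2/2}dx$ on $\R$ and $\Psi(x)=x^2$, the functional $\int\rho\ln\rho\,d\omega$ is not convex, while its sum with $V$ is $1$-convex.
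\end{remark}

\section{Non-branching and Hilbertian cases}\label{sc:conv}

Condition (D) is the literal counterpart of ``$\Ric_N\ge0$ and $\Hess\Psi\ge K$''. We compare it with the following pointwise condition.
\begin{enumerate}
\item[(P)] For any $\mu_0,\mu_1\in\cP_b$, there is $\Pi\in\Opt(\mu_0,\mu_1)$ concentrated on $\Gamma_K$ such that $S$ is convex along $(\Pi_t)$.
\end{enumerate}
Integrating \eqref{eq:K} shows that (P) implies (B). Thus, on every space,
\begin{equation}\label{eq:chain}
\mathrm{(P)}\ \Rightarrow\ \mathrm{(A)}\Leftrightarrow\mathrm{(B)}\Leftrightarrow\mathrm{(C)}\ \Rightarrow\ \mathrm{(D)}.
\end{equation}

The space is \emph{essentially non-branching} (\cite{RS}) if every optimal plan between absolutely continuous measures is concentrated on a Borel set in which no two distinct geodesics agree on an interval $[0,t]$, $t>0$. It is \emph{infinitesimally Hilbertian} (\cite{Gi}) if the Sobolev space $W^{1,2}=W^{1,2}(X,d,\omega)$ is a Hilbert space.

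\begin{theorem}\label{th:conv}
If $(X,d,\omega)$ is essentially non-branching or infinitesimally Hilbertian, then all the conditions in \eqref{eq:chain} are equivalent.
\end{theorem}

For $\mathsf{RCD}(0,N)$ spaces with $N>1$, the implication (D) $\Rightarrow$ (P) already follows from \cite{St3}. Here we know only that the single functional $S$ is convex, and $N$ may be negative, so we need the following.

\begin{proposition}\label{pr:strong}
If $(X,d,\omega)$ is infinitesimally Hilbertian and $S$ is convex on $\cP_c$, then $S$ is convex along every geodesic with endpoints in $\cP_b$.
\end{proposition}

\begin{proof}[Proof of Theorem~$\ref{th:conv}$]
Assume (D). By measurable selection, there is a Borel map $\zeta:X\times X\to\Gamma_K$ such that $\zeta(x,y)$ joins $x$ to $y$. In the Hilbertian case, the image under $\zeta$ of an optimal coupling satisfies (P) by Proposition~\ref{pr:strong}.

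In the other case, take $\Pi\in\Opt(\mu_0,\mu_1)$ along which $S$ is convex. For $j\ge3$, let $F(\gamma)$ be obtained from $\gamma$ by replacing its part over $[1/j,1-1/j]$ with a reparametrization of $\zeta(\gamma_{1/j},\gamma_{1-1/j})$. The plan $(\Pi+F_\sharp\Pi)/2$ is optimal, and $F(\gamma)$ agrees with $\gamma$ on $[0,1/j]$. Hence $F(\gamma)=\gamma$ for $\Pi$-a.e.\ $\gamma$. Letting $j\to\infty$ and using that $\Gamma_K$ is closed, we see that $\Pi$ is concentrated on $\Gamma_K$.
\end{proof}

\subsection{Geodesics with bounded densities}

The argument for the next lemma is Rajala's (\cite{Ra1}, see also \cite[Section~4]{AGMR}). We give it in the form needed here.

\begin{lemma}\label{lm:bdd}
Let $S$ be convex on $\cP_c$, and let $\mu_0,\mu_1\le M\omega$ be compactly supported and of equal positive mass. Then some $\Pi\in\Opt(\mu_0,\mu_1)$ satisfies $\Pi_t\le M\omega$ and $S(\Pi_t)\le(1-t)S(\mu_0)+tS(\mu_1)$ for all $t$.
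\end{lemma}

\begin{proof}
By homogeneity, the convexity of $S$ holds for any total mass. We first find a midpoint $\le M\omega$. The excess $\int(\rho-M)_+\,d\omega+|\mu^s|$ is convex and lower semi-continuous, so it attains its minimum on the set of midpoints. A countable convex combination of minimizers is a minimizer, and its set $\{\rho>M\}$ is the union of theirs up to a null set. We can thus choose a minimizer $\mu$ for which $\omega(\{\rho>M\})$ is maximal. Let $E_0$ be an $\omega$-null set carrying $\mu^s$.

Suppose that the excess of $\mu$ is positive. For small $\delta>0$, the set $E:=\{\rho>M+\delta\}\cup E_0$ has mass $a:=\mu(E)>M\omega(\{\rho>M\})$. Restrict an optimal plan through $\mu$ to $\{\gamma_{1/2}\in E\}$. Both marginals of the restriction have entropy at most $aU(M)/M$, hence so does one of their midpoints $\tilde\mu$. By \eqref{eq:Jen}, its density satisfies
\[ \omega(\{\tilde\rho>0\})\ge a/M>\omega(\{\rho>M\}). \]
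The measure $\mu^\ve:=\mu+\ve(\tilde\mu-\mu|_E)$ is a midpoint of $\mu_0,\mu_1$. For small $\ve>0$, removing $\ve\mu|_E$ lowers the excess by $\ve a$. Adding $\ve\tilde\mu$ raises it by at most $\ve a$, hence by exactly $\ve a$. So $\mu^\ve$ is a minimizer whose density exceeds $M$ a.e.\ on $\{\tilde\rho>0\}$. This contradicts the maximality.

Now let $\mu$ instead minimize $S$ among midpoints, and put $E:=\{\rho>M\}\cup E_0$, with $E_0$ carrying its singular part. Suppose $\mu(E)>0$. Define $\mu^\ve$ as before, this time with $\tilde\mu\le M\omega$, which is possible by the first part. By monotone convergence, the right derivative of $S(\mu^\ve)$ at $\ve=0$ is
\[ \int_X\big(U'(\rho)-U'(M)\big)(\tilde\rho-\rho\chi_E)\,d\omega+U'(M)|\mu^s| . \]
The integrand is nonpositive, and negative on $\{\rho>M\}$. Also $\mu^s=0$ if $m>1$, while $U'(M)<0$ if $m<1$. So the derivative is negative, a contradiction. Thus $\mu\le M\omega$. As a minimizer, $\mu$ satisfies the midpoint inequality for $S$, and bisection completes the proof.
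\end{proof}

\subsection{Proof of Proposition~\ref{pr:strong}}

We adapt the principle that an evolution variational inequality forces convexity along all geodesics (\cite{DS}; see \cite{AGS3}, \cite{AGMR}, \cite{AMS} for metric measure spaces). One implicit time step of the porous medium or fast diffusion equation, localized by an obstacle, will be enough.

We use the following standard facts on the minimal weak upper gradient $|Dh|$ (\cite{AGS2}, \cite{Gi}). In the Hilbertian case, $|Dh|^2$ comes from a pointwise bilinear form $\langle\nabla h,\nabla h'\rangle$, which is local and obeys the chain rule. A compactly supported Lipschitz function $h$ lies in $W^{1,2}$, and $|Dh|(x)\le\limsup_{y\to x}(h(y)-h(x))_+/d(x,y)$ a.e. Finally, if $h\in W^{1,2}$ and a compactly supported plan has $\Pi_r\le M\omega$ for all $r$, then
\begin{equation}\label{eq:wug}
\int_\Gamma|h(\gamma_t)-h(\gamma_0)|\,d\Pi\le\int_0^t\!\!\int_\Gamma|Dh|(\gamma_r)\,\ell(\gamma)\,d\Pi\,dr .
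\end{equation}

Let $(\mu_t)$ be the given geodesic and fix $o\in X$. Choose $R>2$ such that all $\mu_t$ are supported in $B(o,R-2)$ and $r\mapsto\omega(\bar B(o,r))$ is differentiable at $R$. Put $Z:=\bar B(o,R)$ and $Y:=\bar B(o,R-1)$. Below, $C$ denotes constants depending only on $m,\omega,o,R$.

Fix $\tau>0$ and a function $f$ with $0<\ve\le f\le M$, $f=\ve$ outside $Y$, and $\int_Zf\,d\omega=1$. Define $b(s):=(\ve^m+ms)^{1/m}$ on $I:=[0,(M^m-\ve^m)/m]$, and extend it to an increasing bi-Lipschitz $C^1$-function on $\R$. The convex, continuous and coercive functional
\[ J(v):=\frac\tau2\int_X|Dv|^2\,d\omega+\int_X\int_0^{v(x)}\big(b(s)-f(x)\big)\,ds\,d\omega(x) \]
has a minimizer $v$ on $\{v\in W^{1,2}\,|\,v\le0\text{ outside }Y\}$. Truncation shows that $v$ takes its values in $I$. Hence $\rho:=b(v)\in[\ve,M]$, and outside $Y$ we have $v=0$ and $\rho=\ve$.

For a compactly supported Lipschitz function $h$, the derivative of $J$ at $v$ in the direction $-h$ is nonnegative if $h\ge0$. It is zero if $h$ vanishes outside $Y$, and also, by locality, if $h$ vanishes on $Y$. The Riesz theorem gives a measure $\kappa\ge0$ on the sphere $\{d(o,\cdot)=R-1\}$ such that
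\begin{equation}\label{eq:EL}
\int_Zh(f-\rho)\,d\omega-\tau\int_X\langle\nabla v,\nabla h\rangle\,d\omega=\int_Xh\,d\kappa .
\end{equation}
Put $\alpha:=\rho\omega|_Z$. Taking $h=1$ on $Z$ shows that $\alpha+\kappa$ is a probability measure.

\begin{claim}
For every $\eta\in\cP_b$ supported in $Z$, we have
\begin{equation}\label{eq:EVI}
\frac{W_2(\alpha+\kappa,\eta)^2-W_2(f\omega|_Z,\eta)^2}{2\tau}\le S(\eta)-S(\alpha)+C\ve^m+C|\kappa|^m .
\end{equation}
\end{claim}

\begin{proof}
Take potentials $\varphi_0,\varphi_1$ on $\bar B(o,3R)$ for an optimal plan from $\alpha+\kappa$ to $\eta$. Extend $\varphi_0$ to a compactly supported Lipschitz function. By \eqref{eq:pot} and \eqref{eq:EL}, the left-hand side of \eqref{eq:EVI} is at most $-T$, where $T:=\int\langle\nabla v,\nabla\varphi_0\rangle\,d\omega$.

A part of this plan carries $\alpha$ to some $\eta'\le\eta$ with $|\eta-\eta'|=|\kappa|$. Let $\Pi\in\Opt(\alpha,\eta')$ be given by Lemma~\ref{lm:bdd}. It is concentrated on the contact set of $\varphi_0,\varphi_1$. By Lemma~\ref{lm:S}(i), (ii),
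\begin{equation}\label{eq:up}
\frac{S(\Pi_t)-S(\alpha)}t\le S(\eta')-S(\alpha)\le S(\eta)-S(\alpha)+C|\kappa|^m .
\end{equation}

The function $g:=U'(\rho)-U'(\ve)$ lies in $W^{1,2}$ and vanishes outside $Y$, and $\rho\nabla g=\nabla v$ by the chain rule. The convexity of $U$ gives
\[ S(\Pi_t)-S(\alpha)\ge\int_\Gamma\{g(\gamma_t)-g(\gamma_0)\}\,d\Pi-U'(\ve)\Pi_t(X\setminus Z)+S(\Pi_t|_{X\setminus Z}). \]
If $\gamma_t\notin Z$, then both $\gamma_0$ and $\gamma_t$ lie in the shell $\{|d(o,\cdot)-R|\le2Rt\}$. For small $t$, this shell has measure at most $Ct$, and $\rho=\ve$ on it. Thus $\Pi_t(X\setminus Z)\le C\ve t$. Using \eqref{eq:Jen}, we obtain
\begin{equation}\label{eq:low}
S(\Pi_t)-S(\alpha)\ge\int_\Gamma\{g(\gamma_t)-g(\gamma_0)\}\,d\Pi-C\ve^mt .
\end{equation}

For $\Pi$-a.e.\ $\gamma$, \eqref{eq:pot} gives $\varphi_0(x)-\varphi_0(\gamma_0)\le\{d(x,\gamma_1)^2-\ell(\gamma)^2\}/2$ on $\bar B(o,3R)$. Consequently
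\[ |D\varphi_0|(\gamma_0)\le\ell(\gamma),\qquad\varphi_0(\gamma_0)-\varphi_0(\gamma_t)\ge(t-t^2/2)\ell(\gamma)^2 . \]
Apply \eqref{eq:wug} to $h=\varphi_0+sg$ with $s>0$, and use $|Dh|\ell\le(|Dh|^2+\ell^2)/2$. As the densities of $\Pi_r$ are uniformly bounded, $\int|Dh|^2\,d\Pi_r\to\int|Dh|^2\,d\alpha$ when $r\to0$. Hence
\begin{align*}
s\limsup_{t\to0}\int_\Gamma\frac{g(\gamma_0)-g(\gamma_t)}t\,d\Pi
&\le\frac12\int_X|Dh|^2\,d\alpha-\frac12\int_\Gamma\ell^2\,d\Pi\\
&\le\frac12\int_X(|Dh|^2-|D\varphi_0|^2)\,d\alpha=sT+O(s^2).
\end{align*}
Divide by $s$ and let $s\to0$. Together with \eqref{eq:up} and \eqref{eq:low}, this bounds $-T$ by the right-hand side of \eqref{eq:EVI}.
\end{proof}

Now fix $t\in(0,1)$. Keeping $\tau$ fixed, let $f\omega|_Z\to\mu_t$ weakly with $\ve\to0$, which is possible by Lemma~\ref{lm:S}(iv). Along a subsequence, $\alpha\to\alpha^\tau$ and $\kappa\to\kappa^\tau$. For $\xi^\tau:=\alpha^\tau+\kappa^\tau$ and all $\eta$ as in the claim, we get
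\begin{equation}\label{eq:EVI2}
W_2(\xi^\tau,\eta)^2-W_2(\mu_t,\eta)^2\le2\tau\{S(\eta)-S(\alpha^\tau)+C|\kappa^\tau|^m\}.
\end{equation}
Since $S(\alpha^\tau)\ge-C$, this implies $\limsup_{\tau\to0}W_2(\xi^\tau,\eta)\le W_2(\mu_t,\eta)$. Taking $\eta$ close to $\mu_t$ shows $\xi^\tau\to\mu_t$. The sphere carrying $\kappa^\tau$ is closed and $\mu_t$-null, so $|\kappa^\tau|\to0$ and $\alpha^\tau\to\mu_t$.

Finally, add \eqref{eq:EVI2} for $\eta=\mu_0$ and $\eta=\mu_1$ with weights $1-t$ and $t$. The resulting left-hand side is nonnegative, because $\mu_t$ minimizes $(1-t)W_2(\cdot,\mu_0)^2+tW_2(\cdot,\mu_1)^2$. Therefore
\[ S(\mu_t)\le\liminf_{\tau\to0}S(\alpha^\tau)\le(1-t)S(\mu_0)+tS(\mu_1), \]
which proves Proposition~\ref{pr:strong}. \qed

\section{Normed spaces}\label{sc:ex}

We show that neither outer implication in \eqref{eq:chain} can be reversed. In both examples $\omega$ is the Lebesgue measure, and the obstruction is a narrow neck in a sublevel set of $\Psi$. A neck in the space itself was used by Rajala \cite{Ra2} to disprove the local-to-global property.

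\subsection{Separate convexity is not sufficient}

\begin{theorem}\label{th:ex1}
Let $X=\R^2$ with the maximum norm. For every $m\in[1/2,1)\cup(1,\infty)$ and $K\in\R$, the function
\[ \Psi(x,y)=\Lambda(y^2-x^2)_++\frac{K_+}2(x^2+y^2) \]
satisfies {\rm(D)} but not {\rm(A)}, provided that $\Lambda$ is large.
\end{theorem}

\begin{proof}
On any $n$-dimensional normed space, $S$ is convex for $m\ge1-1/n$ (Cordero-Erausquin, Sturm and Villani; see the concluding chapter of \cite{Vi}). So (D) reduces to the $K$-convexity of $\Psi$.

Put $q:=y^2-x^2$. Let two points have arithmetic mean $(\bar x,\bar y)$, and let their coordinates differ by $2a$ and $2b$ in absolute value. By symmetry we assume $\bar x,\bar y\ge0$. The average of $q$ over the two points is $\bar q=\bar y^2+b^2-\bar x^2-a^2$. Put $w:=\bar y$ if $b\ge a$, and $w:=(\bar y+b-a)_+$ if $b<a$. Then $z:=(\bar x,w)$ is a midpoint. As $0\le w\le\bar y$, the quadratic part of $\Psi$ satisfies \eqref{eq:K} at $z$.

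We check that $q_+(z)$ is at most the average of $q_+$. This is clear if $b\ge a$ or $w\le\bar x$, so let $b<a$ and $w>\bar x$. If $\bar y\ge a$, then $q(z)-\bar q=2(a-b)(a-\bar y)\le0$. If $\bar y<a$, then $\bar x<w<a$. At the endpoint with ordinate $\bar y+b=w+a$ we then have
\[ q\ge(w+a)^2-(\bar x+a)^2=(w-\bar x)(w+\bar x+2a)\ge2q(z). \]
By bisection, $\Psi$ is $K$-convex for every $\Lambda\ge0$.

Let $\mu_0,\mu_1$ be uniform on $[-3,-1]\times[-1,1]$ and $[1,3]\times[-1,1]$, where $q_+=0$. All midpoints between these squares lie in $\{|x|\le1\}$. If (A) held for arbitrarily large $\Lambda$, we would get midpoints $\mu^\Lambda$ with $S(\mu^\Lambda)\le S(\mu_0)$ and $\int q_+\,d\mu^\Lambda=O(1/\Lambda)$. A limit $\mu$ would satisfy $S(\mu)\le S(\mu_0)$ and be carried by $\{|y|\le|x|\le1\}$. This set has area $2$, while $\supp\mu_0$ has area $4$, contradicting \eqref{eq:Jen}.
\end{proof}

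\subsection{Pointwise convexity is not necessary}

\begin{theorem}\label{th:ex2}
For every $m\in(2/3,1)\cup(1,\infty)$, there are a convex body $X$ in a three-dimensional normed space and a smooth function $\Psi$ on $X$ which, for $K=0$, satisfy {\rm(A)} but not {\rm(P)}.
\end{theorem}

\begin{proof}
Write points as $(x,y)$ and vectors as $v=(v_1,v')$ in $\R\times\R^2$, and let $|\cdot|$ be the Euclidean norm. Choose a norm $\|\cdot\|$ whose unit sphere is $C^2$ and contains the two discs $\{v_1=\pm1,\ |v'|\le1\}$, and such that every segment in the sphere lies in one of these discs. Then $\|v\|=|v_1|$ on the cone $\mathcal K:=\{|v'|\le|v_1|\}$. Moreover, the first coordinate of any midpoint is the average of those of the endpoints. Fix a positively $1$-homogeneous function $b\ge0$, of class $C^1$ off the origin, with $b(v)=|v_1|$ for $|v'|\le|v_1|/4$ and $b(v)=0$ for $|v'|\ge|v_1|/2$.

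Let $D\subset\R^2$ be the closed unit disc and $f(y):=|y|^2$. Take a smooth divergence-free vector field $Y$, compactly supported in the interior of $D$, with $Yf\not\equiv0$. Its flow $\Phi_s$ acts on the variable $y$ and preserves volume. By the divergence theorem,
\[ \int_{|y|\le R}Y^2f=\frac1{2R}\int_{|y|=R}(Yf)^2 . \]
This is positive for some $R$ and vanishes near $R=1$, so its derivative is negative somewhere. Hence we can fix $R\in(0,1)$ and $\eta>0$ such that $k:=Y^2f+\eta$ satisfies $\int_{|y|=R}k<0$. For small $\ve,r>0$, set
\[ X:=[-r,r]\times D,\qquad\Psi(x,y):=f(y)+2\ve^2x^2k(y). \]

\emph{Failure of {\rm(P)}.} The section of $\{\Psi\le R^2\}$ at $x$ has area
\[ \pi R^2-\frac{\ve^2x^2}R\int_{|y|=R}k+o(x^2), \]
which exceeds $\pi R^2$ at some $x=x_0\in(0,r)$. Put $E(s):=\{\Psi\le R^2,\ |x-s|\le h\}$. For small $h$, we have $\omega(E(0))<\omega(E(x_0))=\omega(E(-x_0))$. Let $\mu_0,\mu_1$ be uniform on $E(-x_0),E(x_0)$. Any plan between them concentrated on $\Gamma_0$ has $\Pi_{1/2}$ carried by $E(0)$. By \eqref{eq:Jen}, $S(\Pi_{1/2})>S(\mu_0)=S(\mu_1)$, so (P) fails.

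\emph{Two midpoints.} Given points $z\pm v/2\in X$, put $z^\pm:=\Phi_{\pm\ve b(v)}(z)$. For small $\ve$, both are midpoints of the given points: either $b(v)=0$, or the vectors from $z^\pm$ to the two points lie in $\mathcal K$. We claim that
\begin{equation}\label{eq:two}
\Psi(z^+)+\Psi(z^-)\le\Psi(z-v/2)+\Psi(z+v/2).
\end{equation}
After subtracting $2\Psi(z)$, Taylor's formula turns the left and right sides into
\[ \ve^2b(v)^2\{Y^2f(y_1)+O(r)\}\qquad\text{and}\qquad\frac{|v'|^2}2+\ve^2\{k(y_2)v_1^2+O(r)|v|^2\} \]
for some $y_1,y_2$ with $|y_1-y_2|=O(|v|)$. The constants are uniform in $\ve,r\le1$. If $|v'|\ge|v_1|/4$, the term $|v'|^2/2$ dominates for small $\ve$. Otherwise $b(v)=|v_1|\le2r$, and the right side exceeds the left by at least $\ve^2v_1^2(\eta-O(r))$. So \eqref{eq:two} holds for small $\ve$ and $r$.

\emph{Transport maps.} Let $\mu_0=\rho_0\omega$ and $\mu_1$ be in $\cP_b$. Put $c(v):=\|v\|^2/2$ and $c_\delta(v):=c(v)+\delta|v|^2/2$ for $\delta>0$. We use the following standard facts (\cite{GM}, \cite[Theorem~6.2.7, Lemma~5.5.3]{AGS1}). The $c_\delta$-optimal coupling is given by a map $p\mapsto p+u(p)$ which is injective and approximately differentiable $\mu_0$-a.e. The eigenvalues of $Du$ are real and greater than $-1$, and $Du=0$ a.e.\ on $\{u=0\}$. Since $\nabla c_\delta(u)$ is the gradient of a semi-convex function, $Du$ is self-adjoint for the inner product $g:=\Hess c_\delta(u)$ a.e.\ on $\{u\ne0\}$. Finally, if a map $F$ is a.e.\ injective and approximately differentiable with $\det DF>0$, then
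\begin{equation}\label{eq:cov}
S(F_\sharp\mu_0)=\int U(\rho_0)(\det DF)^{1-m}\,d\omega .
\end{equation}

Define $F^\pm(p):=z^\pm$ for $v=u(p)$ and $z=p+v/2$. We show that these maps are a.e.\ injective. Suppose that $p$ and $\tilde p$ have the same image, with $b(v)\ge b(\tilde v)$. Then $w:=\tilde z-z$ satisfies $w_1=0$ and $|w|\le C\ve\{b(v)-b(\tilde v)\}$. Here and below, $C$ is independent of $\ve$, $\delta$ and the measures. For small $\ve$ we have $c(v\pm2w)=c(v)$. With $\bar v:=(v+\tilde v)/2$, convexity then gives $c(\bar v\pm w)\le\{c(v)+c(\tilde v)\}/2$. The cyclical monotonicity
\[ c_\delta(v)+c_\delta(\tilde v)\le c_\delta(\bar v+w)+c_\delta(\bar v-w) \]
therefore implies $|v-\tilde v|\le2|w|\le C\ve|v-\tilde v|$. Hence $v=\tilde v$, $w=0$ and $p=\tilde p$.

\emph{Entropy.} Put $J:=\det(I+Du/2)$ and $A:=Du(I+Du/2)^{-1}$. The eigenvalues $a_1,a_2,a_3$ of $A$ lie in $(-2,2)$; let $a:=\max|a_i|$. The Jacobians of the identity and of $p\mapsto p+u(p)$ are $J\prod(1-a_i/2)$ and $J\prod(1+a_i/2)$. Since $\Phi$ preserves both volume and $Y$,
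\[ \det DF^\pm=J(1\pm s),\qquad s:=\ve\,Db(u)[AY(z)], \]
where $s:=0$ if $b(u)=0$. Where $b(u)>0$, we have $g=\mathrm{diag}(1+\delta,\delta,\delta)$. As $A$ is self-adjoint for $g$ and $Y$ has no first component,
\[ \delta|AY|^2\le g(AY,AY)\le a^2g(Y,Y)=\delta a^2|Y|^2 . \]
Thus $|s|\le C\ve a$. For small $\ve$, we deduce that
\begin{equation}\label{eq:slack}
\frac{(1+s)^{1-m}+(1-s)^{1-m}-2}{m-1}\le\frac{\prod(1+a_i/2)^{1-m}+\prod(1-a_i/2)^{1-m}-2}{m-1}.
\end{equation}
Indeed, the left side is at most $Cs^2$, and the right side is at least $c_ma^2$ for some $c_m>0$. To see the latter for $m>1$, bound the sum of the two products from below by $2\prod(1-a_i^2/4)^{(1-m)/2}$. For $2/3<m<1$, put $\vartheta:=3(1-m)<1$ and bound it from above by $\prod\{(1+a_i/2)^\vartheta+(1-a_i/2)^\vartheta\}^{1/3}$, using H\"older's inequality.

By \eqref{eq:two}, \eqref{eq:cov}, \eqref{eq:slack} and Lemma~\ref{lm:S}(iii), the measure $\mu^\delta:=(F^+_\sharp\mu_0+F^-_\sharp\mu_0)/2$ satisfies
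\[ 2S(\mu^\delta)\le S(\mu_0)+S(\mu_1),\qquad2V(\mu^\delta)\le V(\mu_0)+V(\mu_1). \]
Let $\delta\to0$ along a subsequence. The couplings converge to a $c$-optimal one, so $\mu^\delta$ converges to a $W_2$-midpoint of $\mu_0,\mu_1$ satisfying the same two inequalities. Approximation and bisection, as in the proof of Theorem~\ref{th:main}, give (A).
\end{proof}

\end{document}
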